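# A short proof of the Angst–Poly fluctuation theorem for random trigonometric polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angst and Poly proved that the fluctuations in the Salem–Zygmund central limit theorem are Gaussian, with a variance that depends on the kurtosis of the coefficients. We give a short, self-contained proof. It rests on one second-moment computation and one Taylor expansion in a single coefficient. The same argument shows that symmetry of the coefficients is unnecessary and that four moments suffice.

## 1. Introduction

Let $a_1,b_1,a_2,b_2,\dots$ be i.i.d. real random variables with mean $0$ and variance $1$. Put
$$
S(x)=S_n(x)=\frac1{\sqrt n}\sum_{k=1}^n(a_k\cos kx+b_k\sin kx),\qquad \langle h\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}h(x)\,dx .
$$
Let $\gamma$ be the standard Gaussian measure. Salem and Zygmund [SZ] proved, for random signs, that $\langle\phi(S_n)\rangle\to\gamma(\phi)$ almost surely when $\phi$ is bounded and continuous. We study the fluctuation
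$$
F_n(\phi)=\sqrt n\,\big(\langle\phi(S_n)\rangle-\gamma(\phi)\big).
$$
Write $\phi=\sum_q c_q(\phi)H_q$ for the expansion of a real $\phi\in L^2(\gamma)$ in monic Hermite polynomials, and set
$$
\sigma_\phi^2=\sum_{q\ge2}\frac{q!\,c_q(\phi)^2}{2\pi}\int_{\mathbb R}\Big(\frac{\sin y}{y}\Big)^qdy,\qquad
\kappa=\mathbb Ea_1^4-3,\qquad
\Sigma_\phi^2=\sigma_\phi^2+\frac\kappa2c_2(\phi)^2 .
$$

**Theorem A** (Angst–Poly [AP], Theorems 2 and 1 of the arXiv version). *Let $\phi\in L^2(\gamma)$.*

*(i) Suppose that $a_1$ is symmetric, that $\mathbb Ea_1^6<\infty$, and that for some $\theta\in(0,1)$ and $A>0$,*
$$
\phi(y)=O(e^{\theta y^2/2}),\qquad \sum_q|c_q(\phi)|\,q!\,A^q<\infty. \tag{$\star$}
$$
*Then $F_n(\phi)\to\mathcal N(0,\Sigma_\phi^2)$ in law.*

*(ii) If $a_1$ is Gaussian, then $F_n(\phi)\to\mathcal N(0,\sigma_\phi^2)$ in law, with no further condition on $\phi$.*

### Previous work

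The only earlier proof of Theorem A that I know is the original one, published as a 40-page paper. It has four stages.

1. Part (ii) is proved using Wiener chaos and the Nualart–Peccati and Peccati–Tudor theorems.
2. The Newton–Girard identities turn each $H_q(S)$ into a multilinear form plus remainders.
3. The remainders are bounded, with explicit dependence on $q$, using almost sure supremum estimates and hypercontractivity.
4. The Nourdin–Peccati–Reinert invariance principle and a further Lindeberg replacement reduce (i) to the Gaussian case.

Recent work on neighbouring models uses similar machinery. Chen, Fang and Zhang [CFZ] treat $L^p$ norms of random Littlewood polynomials through Laguerre expansions, multilinear forms and a functional de Jong theorem. Kawada [K] obtains a kurtosis correction to the variance of a zero count through Edgeworth expansions and Lindeberg replacement.

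### What is new

Sections 2–4 prove all of Theorem A without any of the four stages above. There is no comparison with Gaussian coefficients and no separate limit theorem for each Hermite degree. Part (ii) follows from part (i) in a few lines. The only outside facts used are Taylor's formula, Cauchy's estimate, Fourier inversion, Bessel's inequality, the law of large numbers and the standard Hermite identities.

The method also gives a stronger theorem. Let $\mathcal E$ be the class of smooth $\phi:\mathbb R\to\mathbb R$ such that
$$
|\phi^{(m)}(y)|\le C_me^{C_m|y|}\qquad\text{for every } m\ge0. \tag{1}
$$
We shall see that a function satisfying $(\star)$ is, up to a null set, entire and in $\mathcal E$. The class $\mathcal E$ is larger; for example, it contains $C_c^\infty(\mathbb R)$.

**Theorem B.** *If $\mathbb Ea_1^4<\infty$ and $\phi\in\mathcal E$, then $F_n(\phi)\to\mathcal N(0,\Sigma_\phi^2)$ in law. No symmetry is required.*

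The fourth moment cannot be dropped, since $F_n(y^2)=\frac1{2\sqrt n}\sum_k(a_k^2+b_k^2-2)$. Theorem B is proved in Section 5, which is not needed for Theorem A.

### The idea and its sources

Solve Stein's equation $\phi-\gamma(\phi)=yf-f'$ [St]. Because $\cos^2+\sin^2=1$, the variable $F=F_n(\phi)$ is exactly a sum $\sum_j(\xi_jU_j-\partial U_j/\partial\xi_j)$. Here the $\xi_j$ are the random coefficients and the $U_j$ are Fourier coefficients of $f(S)$. Expanding the $j$th term in $\xi_j$ gives
$$
\mathbb E[Fe^{itF}]\approx it\,\mathbb E[Te^{itF}]
$$
for an explicit random variable $T$. A law of large numbers shows that $T\approx\Sigma_\phi^2$, and we obtain the differential equation of the Gaussian characteristic function.

The use of this differential equation goes back to Tikhomirov [T]. Lytova and Pastur [LP] combined it with approximate integration by parts to obtain kurtosis corrections for random matrices. Writing a Gaussian functional as a divergence is familiar from work on the Breuer–Major theorem, for example [NN]. Lemma 1 below is a two-point version of the second-moment argument of [SZ].

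## 2. Notation and standard facts

Throughout, $n\ge3$ and $t$ ranges over a fixed bounded interval. Constants $C$ and $O(\cdot)$ may depend on that interval, on $\phi$ and on the law of $a_1$.

**Hermite identities.** If $(Z,Z')$ is a pair of jointly Gaussian standard variables with correlation $\rho$, then for $g,h\in L^2(\gamma)$,
$$
K_{g,h}(\rho):=\mathbb E\,g(Z)h(Z')=\sum_{q\ge0}q!\,c_q(g)c_q(h)\rho^q. \tag{2}
$$
For $g\in\mathcal E$ and $q\ge1$, Gaussian integration by parts gives
$$
c_{q-1}(g')=q\,c_q(g),\qquad c_q(yg-g')=c_{q-1}(g). \tag{3}
$$

**The covariance.** Put $(\xi_{2k-1},\xi_{2k})=(a_k,b_k)$ and $(e_{2k-1}(x),e_{2k}(x))=(\cos kx,\sin kx)$. Sums over $j$ run from $1$ to $2n$. Then $S=n^{-1/2}\sum_j\xi_je_j$ and
$$
\mathbb E\,S(x)S(x')=\frac1n\sum_je_j(x)e_j(x')=D(x-x'),\qquad D(s):=\frac1n\sum_{k=1}^n\cos ks. \tag{4}
$$
Summing a geometric series gives $|\sum_{k=1}^ne^{iks}|\le\min(n,\pi/|s|)$ for $|s|\le\pi$. Hence
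$$
n\langle|D|\rangle\le C\log n. \tag{5}
$$
Since $D(y/n)\to(\sin y)/y$, the same bound and dominated convergence give
$$
n\langle D^q\rangle\to\frac1{2\pi}\int_{\mathbb R}\Big(\frac{\sin y}y\Big)^qdy\qquad(q\ge2).
$$
Also $\langle D\rangle=0$, and $n|\langle D^q\rangle|\le n\langle D^2\rangle=\frac12$ for $q\ge2$. Therefore the quantity
$$
\sigma_n^2(g):=\sum_{q\ge1}q!\,c_q(g)^2\,n\langle D^q\rangle
$$
satisfies
$$
\sigma_n^2(g)\le\tfrac12\|g\|_{L^2(\gamma)}^2,\qquad
\sigma_n^2(g_n)\to\sigma_g^2\ \text{ whenever } g_n\to g\text{ in }L^2(\gamma). \tag{6}
$$

**A norm.** For $g\in C_c^\infty(\mathbb R)$, write $g(y)=\int\hat g(\alpha)e^{i\alpha y}d\alpha$ and $\|g\|_*=\int(1+|\alpha|)^2|\hat g(\alpha)|\,d\alpha$. Then
$$
\|g\|_\infty\le\|g\|_*\le C\big(\|g\|_{L^1(\mathbb R)}+\|g^{(4)}\|_{L^1(\mathbb R)}\big). \tag{7}
$$

## 3. Two lemmas

The first lemma is a law of large numbers for the empirical correlation
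$$
R_{g,h}(s)=\big\langle g(S(\cdot+s))\,h(S)\big\rangle .
$$

**Lemma 1.** *Assume $\mathbb E|a_1|^3<\infty$. For $g,h\in C_c^\infty(\mathbb R)$, both*
$$
\sup_s\,\mathbb E\big|R_{g,h}(s)-K_{g,h}(D(s))\big|\qquad\text{and}\qquad \mathbb E\big\langle|R_{g,h}-\gamma(g)\gamma(h)|\big\rangle
$$
*are at most $Cn^{-1/4}\|g\|_*\|h\|_*$.*

*Proof.* For all real $\lambda$ we have $|\mathbb Ee^{i\lambda\xi_j}-e^{-\lambda^2/2}|\le C|\lambda|^3$. Comparing products factor by factor,
$$
\Big|\mathbb Ee^{i\sum_j\lambda_j\xi_j}-e^{-\frac12\sum_j\lambda_j^2}\Big|\le C\sum_j|\lambda_j|^3. \tag{8}
$$
Fix $s,\alpha,\beta$. Put $Y(x)=\alpha S(x+s)+\beta S(x)$ and $\tau=1+|\alpha|+|\beta|$. The coefficient of each $\xi_j$ in $Y(x)$ has modulus at most $\tau/\sqrt n$. By (4),
$$
\Gamma(u):=\mathbb E\,Y(x+u)Y(x)=(\alpha^2+\beta^2)D(u)+\alpha\beta\big(D(u+s)+D(u-s)\big).
$$
Expand the square below, and apply (8) to $Y(x)$ and to $Y(x)-Y(x')$:
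$$
\mathbb E\big|\langle e^{iY}\rangle-e^{-\Gamma(0)/2}\big|^2=\big\langle e^{\Gamma-\Gamma(0)}-e^{-\Gamma(0)}\big\rangle+O(\tau^3n^{-1/2}).
$$
Since $|\Gamma|\le\Gamma(0)$, both exponents on the right are nonpositive. The first term is therefore at most $\langle|\Gamma|\rangle\le\tau^2\langle|D|\rangle$. By (5) and Cauchy–Schwarz,
$$
\mathbb E\big|\langle e^{iY}\rangle-e^{-\Gamma(0)/2}\big|\le C\tau^{3/2}n^{-1/4}.
$$
Integrating against $\hat g(\alpha)\hat h(\beta)\,d\alpha\,d\beta$ turns $\langle e^{iY}\rangle$ into $R_{g,h}(s)$, and $e^{-\Gamma(0)/2}$ into $K_{g,h}(D(s))$. This proves the first bound.

The second bound follows from the first and (5), because (2) gives $|K_{g,h}(\rho)-\gamma(g)\gamma(h)|\le|\rho|\,\|g\|_\infty\|h\|_\infty$. ∎

The second lemma is an approximate integration by parts in one variable. It is the source of the kurtosis term.

**Lemma 2.** *Let $\xi=a_1$ be symmetric with $\mathbb E\xi^6<\infty$. Let $U,G:\mathbb R\to\mathbb R$ be smooth, put $V=G'$, and let $r>0$ satisfy*
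$$
|U(0)|,\ |V(0)|\le r,\qquad \|U^{(m)}\|_\infty,\ \|V^{(m)}\|_\infty\le r^m\quad(m=1,2,3).
$$
*With all functions evaluated at $\xi$, set $X=\xi U-U'$ and $T=UV+\frac\kappa2U'V'$. Then*
$$
\big|\mathbb E\big[(X-itT)e^{itG}\big]\big|\le Cr^3 .
$$

*Proof.* A subscript $0$ denotes the value at $0$. Put $\zeta=1+|\xi|$ and $\Delta=G-G_0$. Taylor's formula gives
$$
\begin{aligned}
X&=\tilde X+O(\zeta^3r^2),&\qquad \tilde X&=\xi U_0+(\xi^2-1)U_0',\\
\Delta&=\tilde\Delta+O(\zeta^3r^2),& \tilde\Delta&=\xi V_0+\tfrac12\xi^2V_0',\\
T&=\tilde T+O(\zeta^3r^3),& \tilde T&=(U_0+\xi U_0')(V_0+\xi V_0')+\tfrac\kappa2U_0'V_0'.
\end{aligned}\tag{9}
$$
Moreover $X,\tilde X,\Delta=O(\zeta^2r)$ and $T=O(\zeta^2r^2)$. Using $|e^{iy}-1|\le|y|$ and $|e^{iy}-1-iy|\le y^2$, we get
$$
(X-itT)e^{it\Delta}=X+it(\tilde X\tilde\Delta-\tilde T)+O(\zeta^6r^3).
$$
The middle term has mean zero, since $\mathbb E\xi=\mathbb E\xi^3=0$ gives
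$$
\mathbb E\tilde X\tilde\Delta=U_0V_0+\tfrac12(\mathbb E\xi^4-1)U_0'V_0'=\mathbb E\tilde T .
$$
One more term of Taylor's formula gives
$$
X=\tilde X+(\tfrac12\xi^3-\xi)U_0''+O(\zeta^4r^3), \tag{10}
$$
so $\mathbb EX=O(r^3)$. Multiplying by $e^{itG_0}$ finishes the proof. ∎

## 4. Proof of Theorem A

Steps 1–4 prove part (i). We may assume that $\gamma(\phi)=0$.

### Step 1. Stein's equation and a cutoff

We first reduce to $\phi\in\mathcal E$. Apply Cauchy's estimate on the circle $|z|=1/A$ to $e^{zy-z^2/2}=\sum_qH_q(y)z^q/q!$. It gives $|H_q(y)|\le Cq!A^qe^{|y|/A}$ for all complex $y$. By $(\star)$, the Hermite series of $\phi$ converges to an entire function bounded by $Ce^{|y|/A}$. By Cauchy's estimate again, this function lies in $\mathcal E$.

It equals $\phi$ almost everywhere. Changing $\phi$ on a null set does not change $F_n(\phi)$ unless $S\equiv0$, and $\mathbb P(S\equiv0)\to0$. So we assume from now on only that $\phi\in\mathcal E$.

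The equation $yf_0-f_0'=\phi$ is solved by
$$
f_0(y)=e^{y^2/2}\int_y^\infty\phi(z)e^{-z^2/2}dz=\pm\int_0^\infty\phi(y\pm z)\,e^{\mp yz-z^2/2}dz .
$$
Both signs are valid because $\gamma(\phi)=0$. Choosing the sign of $y$ shows that $|f_0(y)|\le Ce^{C|y|}$. Differentiating the equation then shows that $f_0\in\mathcal E$.

Fix a smooth $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
$$
L=(\log n)^{2/3},\qquad f(y)=f_0(y)\chi(y/L),\qquad \psi=yf-f',\qquad G=\sqrt n\,\langle\psi(S)\rangle .
$$
The functions $f$ and $\psi$ satisfy (1) uniformly in $n$ and vanish outside $[-2L,2L]$. Also $\psi=\phi$ on $[-L,L]$. Hence $\psi\to\phi$ in $L^2(\gamma)$, and by (7),
$$
M:=1+\sum_{m=0}^3\big(\|f^{(m)}\|_*+\|\psi^{(m+1)}\|_*\big)\le Ce^{CL}=n^{o(1)} .
$$

We check that the cutoff is harmless. Let $Q=\frac1n\sum_j\xi_j^2$. The law of large numbers gives $\mathbb P(Q\le3)\to1$. Conditioning on the $|\xi_j|$, and using symmetry and $\cosh y\le e^{y^2/2}$, we get
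$$
\mathbb E\big[\mathbf 1_{Q\le3}\,e^{\lambda S(x)}\big]\le e^{2\lambda^2}\qquad(\lambda\in\mathbb R). \tag{11}
$$
Take $\lambda=L/4$. For large $n$,
$$
|\phi(y)-\psi(y)|\le Ce^{C|y|}\mathbf 1_{|y|>L}\le Ce^{CL+\lambda(|y|-L)} .
$$
By (11) for $\pm\lambda$,
$$
\mathbb E\big[\mathbf 1_{Q\le3}\,|F_n(\phi)-G|\big]\le C\sqrt n\,e^{CL-L^2/8}\to0 .
$$
So it suffices to prove that $G\to\mathcal N(0,\Sigma_\phi^2)$ in law.

### Step 2. An exact identity

Regard $G$ as a function of $\xi_1,\dots,\xi_{2n}$, and define
$$
U_j=\langle f(S)e_j\rangle,\qquad V_j=\frac{\partial G}{\partial\xi_j}=\langle\psi'(S)e_j\rangle .
$$
Derivatives of $U_j$ and $V_j$ are always taken with respect to $\xi_j$. For $m\le3$,
$$
U_j^{(m)}=n^{-m/2}\langle f^{(m)}(S)e_j^{m+1}\rangle,\qquad V_j^{(m)}=n^{-m/2}\langle\psi^{(m+1)}(S)e_j^{m+1}\rangle, \tag{12}
$$
and both are bounded by $Mn^{-m/2}$. Since $\sum_j\xi_je_j=\sqrt n\,S$ and $\sum_je_j^2=n$,
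$$
\sum_j(\xi_jU_j-U_j')=\sqrt n\,\langle Sf(S)-f'(S)\rangle=G. \tag{13}
$$

### Step 3. Three consequences of Lemma 1

**(a) $\sum_jU_jV_j\to\sigma_\phi^2$ in $L^1$.**

By (4), the sum equals $n\langle D\,R_{f,\psi'}\rangle$. By Lemma 1 and (5), its $L^1$ distance from $n\langle D\,K_{f,\psi'}(D)\rangle$ is $O(M^2n^{-1/4}\log n)=o(1)$. By (2) and (3),
$$
\rho K_{f,\psi'}(\rho)=\sum_{q\ge1}q!\,c_q(\psi)^2\rho^q .
$$
So $n\langle D\,K_{f,\psi'}(D)\rangle=\sigma_n^2(\psi)$, which tends to $\sigma_\phi^2$ by (6).

**(b) $\sum_jU_j'V_j'\to c_2(\phi)^2$ in $L^1$.**

Inserting $e_j^2=\frac12(1\pm\cos2kx)$ in (12) gives
$$
\sum_jU_j'V_j'=\frac12\langle f'(S)\rangle\langle\psi''(S)\rangle+\frac1{2n}\sum_{k=1}^n\langle f'(S)\cos2kx\rangle\langle\psi''(S)\cos2kx\rangle .
$$
The last term is $O(M^2/n)$ by Bessel's inequality. The first equals $\frac12\langle R_{f',\psi''}\rangle$, which by Lemma 1 is within $o(1)$ of $\frac12\gamma(f')\gamma(\psi'')$ in $L^1$. By (3), $\gamma(f')=c_2(\psi)$ and $\gamma(\psi'')=2c_2(\psi)$. Finally, $c_2(\psi)\to c_2(\phi)$.

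**(c) For each fixed $p\in(2,3]$, $\ \mathbb E\sum_j(|U_j|^p+|V_j|^p)\to0$.**

For $1\le k\le n$, since $\langle\cos ks\rangle=0$,
$$
U_{2k-1}^2+U_{2k}^2=\langle R_{f,f}(s)\cos ks\rangle\le\big\langle|R_{f,f}-\gamma(f)^2|\big\rangle .
$$
Lemma 1 therefore gives $\mathbb E\max_jU_j^2\le CM^2n^{-1/4}$. Bessel's inequality gives $\sum_jU_j^2\le M^2$. Hence
$$
\mathbb E\sum_j|U_j|^p\le M^2\,\mathbb E\max_j|U_j|^{p-2}\le CM^pn^{-(p-2)/8}\to0 .
$$
The same argument applies to $V_j$, with $\psi'$ in place of $f$.

### Step 4. The differential equation

Let $U_{j,0}$ and $V_{j,0}$ be the values of $U_j$ and $V_j$ when $\xi_j$ is set to $0$. Put
$$
r_j=|U_{j,0}|+|V_{j,0}|+M/\sqrt n .
$$
By (12), $r_j\le|U_j|+|V_j|+(1+2|\xi_j|)M/\sqrt n$. So (c) gives
$$
\sum_j\mathbb E\,r_j^p\to0\qquad(2<p\le3). \tag{14}
$$

Condition on all the coefficients except $\xi_j$. Then $r_j$ is fixed. By (12) and $M\ge1$, Lemma 2 applies to $U_j$ and $G$, as functions of $\xi_j$, with $r=r_j$. Take expectations, sum over $j$ and use (13):
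$$
\mathbb E[Ge^{itG}]=it\,\mathbb E\Big[e^{itG}\sum_j\Big(U_jV_j+\frac\kappa2U_j'V_j'\Big)\Big]+O\Big(\sum_j\mathbb E\,r_j^3\Big).
$$
By (a), (b) and (14),
$$
\mathbb E[Ge^{itG}]=it\,\Sigma_\phi^2\,\mathbb Ee^{itG}+o(1), \tag{15}
$$
uniformly for bounded $t$.

Thus $\Phi_n(t)=\mathbb Ee^{itG}$ satisfies $\Phi_n'(t)=-t\Sigma_\phi^2\Phi_n(t)+o(1)$. Equivalently, the derivative of $e^{\Sigma_\phi^2t^2/2}\Phi_n(t)$ tends to $0$ locally uniformly. Since $\Phi_n(0)=1$, we conclude that $\Phi_n(t)\to e^{-\Sigma_\phi^2t^2/2}$. This proves (i).

### Step 5. Gaussian coefficients

Now let $a_1$ be Gaussian, so that $\kappa=0$. By (2), (4) and (6), every $g\in L^2(\gamma)$ satisfies
$$
\mathbb EF_n(g)^2=\sigma_n^2(g)\le\tfrac12\|g\|_{L^2(\gamma)}^2 .
$$
Let $\phi_N=\sum_{q\le N}c_q(\phi)H_q$. Then
$$
\sup_n\big|\mathbb Ee^{itF_n(\phi)}-\mathbb Ee^{itF_n(\phi_N)}\big|\le|t|\,\|\phi-\phi_N\|_{L^2(\gamma)} .
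$$
Part (i) applies to the polynomial $\phi_N$, and $\sigma_{\phi_N}^2\to\sigma_\phi^2<\infty$. Letting $n\to\infty$ and then $N\to\infty$ proves (ii). ∎

## 5. Removing symmetry and the sixth moment

We now prove Theorem B. After its first reduction, Section 4 used only that $\phi\in\mathcal E$. Symmetry and the sixth moment entered only through (11) and Lemma 2. We treat these in turn.

### The exponential bound

We use the inequality $e^{y-y^2/2}\le1+y+y^2/2$, as in [BT]. It holds because $\log(1+y+y^2/2)-y+y^2/2$ vanishes at $0$ and its derivative has the sign of $y$. Taking $y=\lambda\xi_je_j(x)/\sqrt n$ and multiplying over $j$ gives
$$
\mathbb Ee^{\lambda S(x)-\lambda^2Q/2}\le\prod_j\Big(1+\frac{\lambda^2e_j(x)^2}{2n}\Big)\le e^{\lambda^2/2}.
$$
This implies (11).

### Integration by parts

**Lemma 3.** *In Lemma 2, assume only that $\xi$ has mean $0$, variance $1$ and a finite fourth moment. Put*
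$$
\mu=\mathbb E\xi^3,\qquad W=\tfrac12U''+it\big(\tfrac12UV'+U'V\big),\qquad \ell=|U_0|+|V_0|+|U_0'|+|V_0'| .
$$
*Then for every $\eta>0$,*
$$
\big|\mathbb E\big[(X-itT-\mu W)e^{itG}\big]\big|\le\eta\ell^2+C_\eta(r^{7/3}+r^3).
$$

*Proof.* The pointwise estimates in the proof of Lemma 2 remain valid. Taylor's formula also gives
$$
W=O(\zeta r^2),\qquad W=W_0+\tfrac32it\,\xi U_0'V_0'+O(\zeta^2r^3).
$$
Since $T\Delta$ and $W\Delta$ are $O(\zeta^4r^3)$, it follows that
$$
\mathbb E\big[(itT+\mu W)e^{it\Delta}\big]=it\,\mathbb E\tilde T+\mu W_0+O(r^3).
$$
By (10) and (9),
$$
\mathbb EX=\tfrac\mu2U_0''+O(r^3),\qquad \mathbb E\tilde X\tilde\Delta=\mathbb E\tilde T+\mu\big(\tfrac12U_0V_0'+U_0'V_0\big).
$$
Hence $\mathbb E[(itT+\mu W)e^{it\Delta}]=\mathbb E[X+it\tilde X\tilde\Delta]+O(r^3)$. It remains to bound the mean of
$$
Xe^{it\Delta}-X-it\tilde X\tilde\Delta=(X-\tilde X)(e^{it\Delta}-1)+\tilde X(e^{it\Delta}-e^{it\tilde\Delta})+\tilde X(e^{it\tilde\Delta}-1-it\tilde\Delta).
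$$
Apply $|e^{iy}-1|\le2|y|^{1/2}$ to the first term and $|e^{iy}-1|\le2|y|^{2/3}$ to the second. By (9), these terms are $O(\zeta^4r^{5/2})$ and $O(\zeta^4r^{7/3})$. Note that $r^{5/2}\le r^{7/3}+r^3$.

For the third term, use $\tilde X,\tilde\Delta=O(\zeta^2\ell)$ and $\ell\le4r$. For any $N\ge1$, its modulus is at most
$$
C\min(\zeta^4\ell^2,\zeta^6\ell^3)\le C\ell^2\zeta^4\mathbf 1_{\zeta>N}+CN^6r^3 .
$$
Choose $N$ so that $C\,\mathbb E[\zeta^4\mathbf 1_{\zeta>N}]\le\eta$. ∎

### Conclusion

Use Lemma 3 instead of Lemma 2 in Step 4. Write $\ell_j$ and $W_j$ for the quantities attached to $\xi_j$. The errors $r_j^{7/3}+r_j^3$ are covered by (14). Two checks remain.

*First, $\sum_j\mathbb E\ell_j^2=O(1)$.* By (12) and $\mathbb E\xi_j=0$, the value at $\xi_j=0$ of each of $U_j,V_j,U_j',V_j'$ differs by $O(M/n)$ from its mean over $\xi_j$. The inequalities of Jensen, Bessel and Cauchy–Schwarz then give
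$$
\sum_j\mathbb E\ell_j^2\le C\sum_{g\in\{f,f',\psi',\psi''\}}\mathbb E\langle g(S)^2\rangle+\frac{CM^2}n .
$$
Lemma 1 at $s=0$ shows that $\mathbb E\langle g(S)^2\rangle=\gamma(g^2)+o(1)$. This is bounded, because $f$ and $\psi$ satisfy (1) uniformly in $n$.

*Second, $\sum_jW_j\to0$ uniformly in the coefficients.* The identities $4\cos^3x=3\cos x+\cos3x$ and $4\sin^3x=3\sin x-\sin3x$ show that $\sum_je_j^3$ has $L^2$ norm $O(\sqrt n)$. So (12) gives $\sum_jU_j''=O(M/\sqrt n)$. Next,
$$
2\sqrt n\sum_jU_jV_j'=\langle\psi''(S)\rangle\Big\langle f(S)\sum_je_j\Big\rangle+\sum_{k=1}^n(U_{2k-1}-U_{2k})\langle\psi''(S)\cos2kx\rangle .
$$
The geometric-series bound behind (5) gives $\langle|\sum_je_j|\rangle\le C\log n$, so the first term is $O(M^2\log n)$. The second is $O(M^2)$ by Bessel's inequality. The same argument applies to $\sum_jU_j'V_j$. Hence $\sum_jW_j=O(M^2n^{-1/2}\log n)=o(1)$.

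Letting $n\to\infty$ and then $\eta\to0$ gives (15) again, and Theorem B follows as in Step 4. ∎
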